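\documentclass{llncs}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\usepackage[T1]{fontenc}

\newcommand{\opt}{\mathsf{opt}}
\newcommand{\cost}{\mathsf{cost}}
\newcommand{\vote}{\mathsf{vote}}
\newcommand{\conv}{\mathsf{conv}}
\newtheorem{obs}{Observation}

\begin{document}
\title{Quasi-popular Matchings, Optimality, and Quotas}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle
\pagestyle{plain}

\begin{abstract}
Let $G=(A\cup B,E)$ be a bipartite graph with edge costs, in which each vertex has strict preferences, a lower quota, and an upper quota. Let $\opt$ be the least cost of a popular matching. For one-to-one instances without lower quotas, Faenza and Kavitha showed that a \emph{quasi-popular} matching (one with unpopularity factor at most~2) of cost at most $\opt$ can be found in polynomial time, although $\opt$ is NP-hard to approximate.

We extend this theorem, with no loss in either guarantee, to all instances where the two quotas of each vertex in $A$ differ by at most one. The quotas in $B$ are arbitrary. This covers the hospitals/residents problem, with or without lower quotas. We also show that the theorem fails for general many-to-many instances unless $\mathrm{P}=\mathrm{NP}$: with capacities at most~2 on both sides, it is NP-hard to find a matching of cost at most $\opt$ and unpopularity factor below $5/2$. For arbitrary quotas, our algorithm still returns a quasi-popular matching that is at least as cheap as every matching satisfying a stronger form of popularity.
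\end{abstract}

\section{Introduction}\label{sec:intro}
Our input is a simple bipartite graph $G=(A\cup B,E)$ with $m$ edges. Each vertex $v$ has a strict preference order on the set $\delta(v)$ of its incident edges (equivalently, on its neighbors), and integer quotas $0\le p(v)\le q(v)\le|\delta(v)|$. For $M\subseteq E$, let $M(v)=M\cap\delta(v)$. We call $M$ a \emph{matching} if $p(v)\le |M(v)|\le q(v)$ for all $v$, and we assume that $G$ has a matching. There is also a function $\cost:E\to\mathbb{Q}$, and the cost of a matching is the sum of the costs of its edges.

The case $p\equiv0$, $q\equiv1$ is the \emph{marriage} model of Gale and Shapley~\cite{GS62}. When $q(a)=1$ for all $a\in A$, we have a \emph{hospitals/residents} instance. This is the model used for assigning students to schools and doctors to hospitals, where lower quotas express minimum enrollment or staffing.

\medskip
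\noindent{\bf Popularity.}
Popularity~\cite{Gar75} relaxes stability by letting the vertices vote between matchings. We use the voting rule of Brandl and Kavitha~\cite{BK19}. To compare matchings $M$ and $N$, each vertex $v$ forms disjoint pairs, each with one edge from $M(v)\setminus N$ and one from $N(v)\setminus M$. These choices together are a \emph{pairing} $\pi$. The pairing is \emph{full} if every vertex forms as many pairs as possible. Each pair at $v$ gives one vote to the matching whose edge $v$ prefers. Each edge of $M(v)\oplus N(v)$ that is unpaired at $v$ gives one vote to the matching that contains it. Let $\phi_\pi(M,N)$ and $\phi_\pi(N,M)$ be the numbers of votes for $M$ and for $N$, respectively.

\begin{definition}\label{def:popular}
A matching $M$ is \emph{popular} if $\phi_\pi(N,M)\le\phi_\pi(M,N)$ for every matching $N$ and every full pairing $\pi$.
\end{definition}

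Popular matchings always exist~\cite{BK19,NNRS22}. We write $\opt$ for the least cost of one. Already in marriage instances, it is NP-hard to approximate $\opt$ within any factor~\cite{FKPZ19}.

\medskip
\noindent{\bf Relaxing Popularity.}
The \emph{unpopularity factor}~\cite{McC08} of $M$, denoted by $u(M)$, is the maximum of $\phi_\pi(N,M)/\phi_\pi(M,N)$ over all matchings $N\ne M$ and all full pairings $\pi$. A matching $M$ is \emph{quasi-popular} if $u(M)\le2$.

The main theorem of Faenza and Kavitha~\cite{FK22} states that in a marriage instance, a quasi-popular matching of cost at most $\opt$ can be computed in polynomial time. We ask for which quotas this remains true.

The usual way to handle a hospital is to replace it by clones of capacity~1. However, cloning loses popular matchings~\cite{KM24b}. Take residents $a,a'$ and hospitals $b,b'$, with $q(b)=1$, $q(b')=2$, and no lower quotas. Both residents prefer $b$ to $b'$, and both hospitals prefer $a$ to $a'$. The matching $M=\{(a,b'),(a',b)\}$ is popular, and it ties with $N=\{(a,b),(a',b')\}$. After cloning, $N$ can put $a'$ in the empty clone of $b'$, and it then wins by 3 votes to~2. So applying the theorem of~\cite{FK22} to the cloned instance does not bound the cost in terms of $\opt$.

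\subsection{Our Results and Techniques}
Our main result is the following.

\begin{theorem}\label{thm:main}
Suppose $q(a)-p(a)\le1$ for every $a\in A$, while the quotas in $B$ are arbitrary. Then a quasi-popular matching $M$ with $\cost(M)\le\opt$ can be computed in polynomial time. In particular, this holds for all hospitals/residents instances, with or without lower quotas.
\end{theorem}

One would like to drop the assumption on $A$. Our second result shows that even a difference of 2 between the quotas cannot be allowed.

\begin{theorem}\label{thm:hard}
Consider instances with $p\equiv0$ and $q(v)\in\{1,2\}$ for all $v$. Unless $\mathrm{P}=\mathrm{NP}$, no polynomial time algorithm computes, for every such instance, a matching $M$ with $\cost(M)\le\opt$ and $u(M)<5/2$.
\end{theorem}

This hardness is caused by matchings like the one in the example above. Their popularity depends on a vertex comparing a new partner with a lost partner rather than with an empty seat. To make this precise, call $v$ \emph{vacant} in $M$ if $|M(v)|<q(v)$, and \emph{surplus} in $M$ if $|M(v)|>p(v)$. A pairing for $M$ and $N$ is \emph{$M$-admissible} if edges of $N\setminus M$ are unpaired only at vertices vacant in $M$, and edges of $M\setminus N$ are unpaired only at vertices surplus in $M$. Every full pairing is $M$-admissible.

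\begin{definition}\label{def:robust}
A matching $M$ is \emph{robustly popular} if $\phi_\pi(N,M)\le\phi_\pi(M,N)$ for every matching $N$ and every $M$-admissible pairing $\pi$.
\end{definition}

Robustly popular matchings always exist (see Lemma~\ref{lem:exist}). In a marriage instance they are the same as popular matchings. With them as the benchmark, no assumption on the quotas is needed.

\begin{theorem}\label{thm:general}
For every instance, with arbitrary quotas, there is a set ${\cal M}^*$ of matchings with the following properties.
\begin{enumerate}
\item[(i)] ${\cal M}^*$ contains all robustly popular matchings. If $q(a)-p(a)\le1$ for every $a\in A$, then it contains all popular matchings.
\item[(ii)] Every $M\in{\cal M}^*$ is quasi-popular. In fact, $\phi_\pi(N,M)\le2\phi_\pi(M,N)$ for every matching $N$ and every $M$-admissible pairing $\pi$.
\item[(iii)] A min-cost member of ${\cal M}^*$ can be found in polynomial time, and the polytope $\conv({\cal M}^*)$ has an extended formulation of polynomial size.
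\end{enumerate}
\end{theorem}

Theorem~\ref{thm:main} follows immediately from Theorem~\ref{thm:general}. So the polyhedral statement of~\cite{FK22} extends as well: under the hypothesis of Theorem~\ref{thm:main}, an integral polytope with a compact extended formulation lies between the popular and quasi-popular matching polytopes.

\medskip
\noindent{\bf Techniques.}
The algorithms in~\cite{FK22} use either the components of the subgraph of popular edges or the half-integrality of the popular fractional matching polytope. We use neither. We certify quasi-popularity by giving integer levels to the edges of a matching. The conditions on the levels resemble stability, except that vertex degrees may vary, which does not happen among the stable matchings of an instance.

To deal with this, we join two copies of $G$, and only the first copy carries costs. The first copy passes the degrees of the vertices in $A$ to the second, and the second passes back degrees for the vertices in $B$. For a popular matching, the degrees that come back are its own. The whole algorithm is then a single min-cost stable matching computation.

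Theorem~\ref{thm:hard} is proved by placing a vertex cover instance at every vertex of an independent set instance. The popular matching in this reduction need not be robustly popular, and we certify it with levels that depend on the rival matching.

\subsection{Background and Related Results}
\noindent\emph{Popularity with Quotas.}
Max-size popular matchings can be found efficiently in many-to-many instances~\cite{BK19}, with lower quotas~\cite{NN17,NNRS22}, and under matroid constraints~\cite{CKY22}. Definition~\ref{def:robust} is in the spirit of the \emph{super popularity} of Cs\'aji, Kir\'aly, and Yokoi~\cite{CKY22}, which also enlarges the set of allowed pairings.

\smallskip
\noindent\emph{Costs.}
Exact algorithms are known for min-cost popular maximum matchings in marriage instances~\cite{Kav24}. Kavitha and Makino gave exact algorithms for popular perfect many-to-many matchings~\cite{KM24a} (the case $p=q$) and for hospitals/residents instances with complete lists~\cite{KM24b}. Fairly popular matchings~\cite{Kav22} are another tractable relaxation in marriage instances. We know of no earlier extension of the bi-criteria theorem of~\cite{FK22} to general hospitals/residents instances.

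\smallskip
\noindent\emph{Tools from Earlier Work.}
Levels go back to Kavitha~\cite{Kav14}. Our parallel copies of edges, and the exchange argument that shortens a cycle in the proof of Lemma~\ref{lem:witness}, follow~\cite{KM24a}. Huang and Kavitha~\cite{HK17} joined two copies of a marriage instance, vertex by vertex, in their proof of half-integrality. Lemma~\ref{lem:exist} is a variant of the existence theorem of~\cite{NNRS22}. The first step in the proof of Lemma~\ref{lem:embed} is related to the rural hospitals theorems for max-size popular matchings in~\cite{BK19,NNRS22}. The six-vertex switch in Section~\ref{sec:hard} is the edge gadget of~\cite[Section~6.1]{FK22}, attached at different vertices.

\section{Preliminaries}\label{sec:prelims}

\subsection{Witnesses}
Fix a matching $M$. The \emph{seats} of a vertex $v$ are the edges in $M(v)$, together with a symbol $\bot$ if $v$ is vacant. Every vertex ranks $\bot$ below all its edges. For $f\in\delta(v)\setminus M$ and a seat $e$ of $v$, let $\vote_v(f,e)$ be $1$ if $v$ prefers $f$ to $e$, and $-1$ otherwise.

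A \emph{triple} $(e,f,e')$ consists of an edge $f=(a,b)\in E\setminus M$ with $a\in A$, a seat $e$ of $a$, and a seat $e'$ of~$b$. Given \emph{levels} $\ell:M\to\mathbb{R}$, we put $\ell(\bot)=0$ and call this triple \emph{covered} if
\begin{equation}\label{eq:cover}
\vote_a(f,e)+\vote_b(f,e')\ \le\ 2\bigl(\ell(e')-\ell(e)\bigr).
\end{equation}

Let $\pi$ be an $M$-admissible pairing for $M$ and $N$. It associates a triple $(e,f,e')$ with each $f\in N\setminus M$: the seat at each endpoint is the edge paired with $f$ there, or $\bot$ if there is none. Let $R_A$ be the set of edges in $M\setminus N$ that are unpaired at their endpoint in $A$, and define $R_B$ likewise.

\begin{lemma}\label{lem:count}
If all triples associated with $\pi$ are covered, then
\[
\phi_\pi(N,M)-\phi_\pi(M,N)\ \le\ \sum_{e\in R_A}\bigl(2\ell(e)-1\bigr)\ -\ \sum_{e\in R_B}\bigl(2\ell(e)+1\bigr).
\]
\end{lemma}
\begin{proof}
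The left side equals the sum of the left sides of~\eqref{eq:cover} over these triples, minus $|R_A|+|R_B|$. An edge of $M\setminus N$ occurs once as a third entry unless it is in $R_B$, and once as a first entry unless it is in $R_A$. Hence the right sides of~\eqref{eq:cover} add up to $2\sum_{e\in R_A}\ell(e)-2\sum_{e\in R_B}\ell(e)$. \qed
\end{proof}

Throughout the paper, $K=m+1$.

\begin{definition}\label{def:witness}
Let $k\in\{0,1\}$. A \emph{$k$-witness} of $M$ is a function $\ell:M\to\{-K,\ldots,K\}$ such that
\begin{itemize}
\item every triple is covered;
\item $\ell(e)\le0$ for all $e\in M(a)$, for every surplus vertex $a\in A$;
\item $\ell(e)\ge-k$ for all $e\in M(b)$, for every surplus vertex $b\in B$.
\end{itemize}
\end{definition}

If $M$ has a $k$-witness, then Lemma~\ref{lem:count} gives, for all $N$ and all $M$-admissible $\pi$,
\begin{equation}\label{eq:margin}
\phi_\pi(N,M)-\phi_\pi(M,N)\ \le\ (2k-1)\,|R_B|.
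\end{equation}
Every edge of $R_B$ gives a vote to $M$, so $|R_B|\le\phi_\pi(M,N)$. This proves the following.

\begin{corollary}\label{cor:witness}
A matching with a 0-witness is robustly popular. A matching $M$ with a 1-witness satisfies $\phi_\pi(N,M)\le2\phi_\pi(M,N)$ for all matchings $N$ and all $M$-admissible pairings $\pi$.
\end{corollary}

\subsection{Stable Matchings with Bundles}
A \emph{bundled instance} is a bipartite multigraph in which each vertex has a capacity and a strict order on its incident edges, and the edge set is partitioned into \emph{bundles}. Each bundle consists of parallel edges, which the two endpoints rank in opposite orders.

An \emph{assignment} is an edge set $T$ that respects the capacities and has at most one edge from each bundle. A vertex is \emph{saturated} if its degree in $T$ equals its capacity. An edge is \emph{dominated} at its endpoint $v$ if $v$ is saturated and strictly prefers each of its edges in $T$ to this edge. The assignment is \emph{stable} if every edge of every unused bundle is dominated at one of its endpoints.

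\begin{proposition}\label{prop:bundle}
Every bundled instance has a stable assignment, and each vertex has the same degree in all stable assignments. Given costs on the bundles, a min-cost stable assignment can be found in polynomial time. The convex hull of the bundle incidence vectors of stable assignments has an extended formulation of polynomial size.
\end{proposition}

Stable assignments are a special case of Fleiner's matroid kernels~\cite{Fle03}. For completeness, the appendix derives Proposition~\ref{prop:bundle} from the classical facts about stable marriage.

\section{Our Algorithm}\label{sec:algo}
This section proves Theorem~\ref{thm:general}. We first describe a bundled instance $H$, state four lemmas, and deduce the theorem. The lemmas are proved in Section~\ref{sec:lemmas}.

\subsection{The Auxiliary Instance}
The \emph{level bundle} of an edge $e\in E$ consists of copies $e^{-K},\ldots,e^{K}$, where $e^i$ has level $i$. Vertices in $A$ prefer copies of lower level, and vertices in $B$ prefer copies of higher level. Within a level, every vertex follows its original order. An extra edge is placed \emph{just after level $i$} in a preference list if it comes immediately after the last copy of level $i$ in that list.

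Given integer levels $\ell$ between $-K$ and $K$, we identify a seat $e\in M$ with the copy $e^{\ell(e)}$, and we place the seat $\bot$ just after level $\ell(\bot)$.

\begin{obs}\label{obs:levels}
A triple $(e,f,e')$ with $f=(a,b)$ is not covered if and only if there is a copy $f^i$ that $a$ prefers to $e$ and $b$ prefers to $e'$. This remains true if the seats $\bot$ are given arbitrary levels in $\{-K,\ldots,K\}$.
\end{obs}

Indeed, the two preferences hold exactly when $2\ell(e')-\vote_b(f,e')<2i<2\ell(e)+\vote_a(f,e)$. Both bounds are odd, so such an integer $i$ exists exactly when~\eqref{eq:cover} fails. Any such $i$ satisfies $\ell(e')\le i\le\ell(e)$, so the copy $f^i$ exists.

\medskip
\noindent{\bf The Instance $H$.}
Each vertex $v$ of $G$ gives two vertices $v_L$ and $v_R$, both of capacity $q(v)$. Each edge $(a,b)$ gives a \emph{left} level bundle between $a_L$ and $b_L$, and a \emph{right} level bundle between $a_R$ and $b_R$. On both the left and the right, the copies are ranked as described above.

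In addition, $v_L$ and $v_R$ are joined by $q(v)-p(v)$ bundles called \emph{links}, indexed by $j=1,\ldots,q(v)-p(v)$. For $a\in A$, the $j$-th link has one edge $y_{a,j}$. For $b\in B$, it has two edges $x_{b,j}$ and $y_{b,j}$. They are ranked as follows.
\[
\begin{array}{c|c|c}
\ \text{edge}\ & \text{position at } v_L & \text{position at } v_R\\ \hline
y_{a,j} & \text{just after level } 0 & \ \text{ahead of all other edges}\ \\
x_{b,j} & \text{just after level } 0 & \text{just after level } 0\\
y_{b,j} & \ \text{just after level } {-1}\ & \text{ahead of all other edges}
\end{array}
\]
Among edges with the same position, a smaller index $j$ is better. Note that $b_L$ and $b_R$ rank $x_{b,j}$ and $y_{b,j}$ in opposite orders. The graph is bipartite, with sides $A_L\cup B_R$ and $B_L\cup A_R$. So $H$ is a bundled instance, and it has $O(m^2)$ edges.

For an assignment $T$ in $H$, let $T_L\subseteq E$ be the set of edges whose left bundle is used. Define
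\[
{\cal M}^*=\{T_L:\ T\text{ is a stable assignment in }H\}.
\]

\begin{lemma}\label{lem:exist}
Every instance that has a matching has a matching with a 0-witness.
\end{lemma}

\begin{lemma}\label{lem:witness}
Every robustly popular matching has a 1-witness. If $q(a)-p(a)\le1$ for all $a\in A$, then every popular matching has a 1-witness.
\end{lemma}

\begin{lemma}\label{lem:embed}
Let $M$ be a popular matching with a 1-witness. Then $H$ has a stable assignment $T$ that saturates every vertex and satisfies $T_L=M$.
\end{lemma}

\begin{lemma}\label{lem:project}
For every stable assignment $T$ in $H$, the set $T_L$ is a matching in $G$ with a 1-witness.
\end{lemma}

\paragraph{\bf The Algorithm.}
\begin{enumerate}
\item Build $H$. Give the left bundle of each $e\in E$ the cost $\cost(e)$, and give all other bundles cost~0.
\item Compute a min-cost stable assignment $T$ in $H$.
\item Return $T_L$.
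\end{enumerate}

Part~(i) of Theorem~\ref{thm:general} follows from Lemmas~\ref{lem:witness} and~\ref{lem:embed}. Part~(ii) follows from Lemma~\ref{lem:project} and Corollary~\ref{cor:witness}. Part~(iii) follows from Proposition~\ref{prop:bundle}, by projecting onto the left bundles.

\subsection{Proofs of Our Technical Lemmas}\label{sec:lemmas}

\begin{proof}[of Lemma~\ref{lem:exist}]
Take one copy of $G$ with capacities $q$, and replace its edges by level bundles. Join each vertex $v$ by \emph{pendant} edges to $q(v)-p(v)$ new vertices of capacity and degree~1. Each pendant edge is a bundle, and $v$ places these edges just after level~0. Let $T$ be a stable assignment. Let $S\subseteq E$ be the set of edges whose bundles are used, and let $\ell(e)$ be the level of the copy of $e$ in $T$.

An unused pendant edge of $v$ has to be dominated at $v$. This has two consequences.
\begin{itemize}
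\item[(a)] If $v$ is unsaturated, then it uses all its pendant edges, so $|S(v)|<p(v)$. On the other hand, a saturated vertex satisfies $p(v)\le|S(v)|\le q(v)$.
\item[(b)] If $|S(v)|>p(v)$, then some pendant edge of $v$ is unused. So $\ell\le0$ on $S(v)$ if $v\in A$, and $\ell\ge0$ on $S(v)$ if $v\in B$.
\end{itemize}

Give a seat $\bot$ to each $v\in A\cup B$ with $|S(v)|<q(v)$. If $v$ is saturated, then it uses a pendant edge, and this seat gets level $0$. Otherwise the seat gets level $K$ for $v\in A$, and level $-K$ for $v\in B$. No edge is dominated at an unsaturated vertex. So, by Observation~\ref{obs:levels} and the stability of $T$, every triple is covered. In particular, $\ell(e')\ge\ell(e)-1$ for every triple $(e,f,e')$.

It remains to show that all vertices in $A\cup B$ are saturated, since then $S$ is a matching and $\ell$ is a 0-witness. Suppose $a\in A$ is unsaturated. Take a matching $N$ and a full pairing for $S$ and $N$. By~(a), some $f_1\in N\setminus S$ is unpaired at $a$. Follow the pairs to obtain a maximal sequence $f_1,e_1,f_2,e_2,\ldots$ of distinct edges, where $f_i$ is paired with $e_i$ at a vertex of $B$, and $e_i$ is paired with $f_{i+1}$ at a vertex of $A$. The sequence can end in two ways.
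\begin{itemize}
\item It ends with an edge $f_r$ that is unpaired at $b\in B$. Then $|S(b)|<|N(b)|\le q(b)$, so $b$ has a seat $\bot$, whose level is at most~0.
\item It ends with an edge $e_r$ that is unpaired at $a'\in A$. Then $|S(a')|>|N(a')|\ge p(a')$, so $\ell(e_r)\le0$ by~(b).
\end{itemize}
In both cases, the level falls from $K$ to at most $0$ along $r\le m<K$ consecutive triples, which is impossible. The case of an unsaturated vertex in $B$ is symmetric: exchange the two sides and negate all levels. \qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:witness}]
Let $M$ satisfy either hypothesis. Build a weighted digraph on the node set $M\cup\{\bot\}$, with the following arcs.
\begin{itemize}
\item For each triple $(e,f,e')$ with $f=(a,b)$, there is an arc from $e$ to $e'$ with \emph{label} $f$ and weight $\frac12(\vote_a(f,e)+\vote_b(f,e'))\in\{0,\pm1\}$.
\item For each surplus $a\in A$ and each $e\in M(a)$, there is an \emph{$A$-arc} from $e$ to $\bot$ of weight $0$.
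\item For each surplus $b\in B$ and each $e\in M(b)$, there is a \emph{$B$-arc} from $\bot$ to $e$ of weight $-1$.
\end{itemize}
The conditions on a 1-witness say that along each arc, $\ell$ increases by at least the weight of the arc. Suppose no directed cycle has positive weight. Let $d(z)\in\{0,\ldots,m\}$ be the largest weight of a path, possibly empty, that ends at node $z$. Then $\ell=d-d(\bot)$ is a 1-witness.

So suppose there is a cycle of positive weight, and choose one, say $C$, with the fewest arcs. It is a simple cycle (possibly a loop at $\bot$) of weight $\omega\ge1$. Its labels are distinct. Indeed, if $C$ had arcs for triples $(e_1,f,e_1')$ and $(e_2,f,e_2')$, we could replace them by the arcs for $(e_1,f,e_2')$ and $(e_2,f,e_1')$. This preserves the total weight and splits $C$ into two shorter cycles, one of which has positive weight.

Obtain $N$ from $M$ by deleting the edges that are nodes of $C$ and adding the labels of $C$. For each arc of $C$ given by a triple $(e,f,e')$, pair $f$ with $e$ and with $e'$ at the respective endpoints, leaving $f$ unpaired where the seat is $\bot$. Call this pairing $\pi$. If $C$ avoids $\bot$, then nothing is unpaired. Otherwise there are exactly two places where an edge is unpaired.
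\begin{itemize}
\item The arc leaving $\bot$ gives an added edge at a vacant vertex of $A$, or a deleted edge at a surplus vertex of~$B$.
\item The arc entering $\bot$ gives an added edge at a vacant vertex of $B$, or a deleted edge at a surplus vertex of~$A$.
\end{itemize}
If both occur at the same vertex, then its degree does not change. Hence $N$ is a matching and $\pi$ is $M$-admissible.

Let $i_A,i_B\in\{0,1\}$ be the numbers of $A$-arcs and $B$-arcs in $C$. The labeled arcs have total weight $\omega+i_B$, so
\begin{equation}\label{eq:cycle}
\phi_\pi(N,M)-\phi_\pi(M,N)\ =\ 2(\omega+i_B)-i_A-i_B\ =\ 2\omega+i_B-i_A\ \ge\ 1.
\end{equation}
Thus $M$ is not robustly popular, which proves the first statement.

Now let $M$ be popular, and let $q(a)-p(a)\le1$ for all $a\in A$. By~\eqref{eq:cycle}, $\pi$ is not full. So the two unpaired edges are at one vertex, which is both vacant and surplus. This vertex cannot be in $A$. Hence $i_B=1$ and $i_A=0$, and the margin in~\eqref{eq:cycle} is at least~3. Pairing these two edges gives a full pairing, and it changes their joint contribution to the margin from $0$ to $\pm1$. So $N$ still wins, contradicting the popularity of $M$. \qed
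\end{proof}

\begin{proof}[of Lemma~\ref{lem:embed}]
Let $\ell$ be a 1-witness of $M$. Let $G_M$ be the instance obtained from $G$ by setting both quotas of each $a\in A$ to $|M(a)|$. Since $M$ is a matching in $G_M$, Lemma~\ref{lem:exist} gives a matching $M'$ in $G_M$ with a 0-witness $\ell'$ in $G_M$. Note that $M'$ is also a matching in $G$.

We claim that $|M'(v)|=|M(v)|$ for all $v$. Take a full pairing $\pi$ for these two matchings, and let $R_B$ be the set of edges of $M'\setminus M$ that are unpaired at their endpoint in $B$. The popularity of $M$, together with~\eqref{eq:margin} applied to $M'$ in $G_M$, gives
\[
0\ \le\ \phi_\pi(M,M')-\phi_\pi(M',M)\ \le\ -|R_B|.
\]
So $R_B=\emptyset$, and hence $|M'(b)|\le|M(b)|$ for all $b\in B$. The degrees agree on $A$, so $|M'|=|M|$ and the claim follows.

Let $T$ consist of the left copies $e^{\ell(e)}$ for $e\in M$, the right copies $e^{\ell'(e)}$ for $e\in M'$, and one edge from each of the first $q(v)-|M(v)|$ links of each vertex $v$. This edge is $y_{a,j}$ for $a\in A$, and $x_{b,j}$ for $b\in B$. By the claim, $T$ saturates every vertex. We now check that $T$ is stable.

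\smallskip
\noindent\emph{Level Bundles.}
At $a_L$, $b_L$, and $b_R$, the used links are placed just after level~0, and they are present only if the vertex is vacant. So they act as the seat $\bot$. At $a_R$, the links are better than all level copies. Hence, by Observation~\ref{obs:levels}, an edge of an unused level bundle that is dominated at neither endpoint would give an uncovered triple for $\ell$ in $G$, or for $\ell'$ in $G_M$. There is no such triple.

\smallskip
\noindent\emph{Links.}
Suppose the $j$-th link of $v$ is unused. Then $v$ is surplus in $M$, and its used links have indices smaller than $j$. If $v=a\in A$, then $\ell\le0$ on $M(a)$, so $y_{a,j}$ is dominated at $a_L$. If $v=b\in B$, then $\ell\ge-1$ on $M(b)$, so $y_{b,j}$ is dominated at $b_L$. By the claim, $b$ is also surplus in $M'$. So $\ell'\ge0$ on $M'(b)$, and $x_{b,j}$ is dominated at $b_R$. \qed
\end{proof}

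\begin{proof}[of Lemma~\ref{lem:project}]
The matching given by Lemma~\ref{lem:exist} is popular, and its 0-witness is also a 1-witness. So, by Lemma~\ref{lem:embed}, some stable assignment saturates every vertex of $H$. By Proposition~\ref{prop:bundle}, $T$ does too. As $v_L$ has only $q(v)-p(v)$ links, the set $M=T_L$ is a matching in $G$. Let $\ell(e)$ be the level of the left copy of $e$ in $T$.

If $v$ is vacant in $M$, then $v_L$ uses a link edge, which is placed just after level~0 or later. So any copy that $v_L$ prefers to one of the seats of $v$ is undominated at $v_L$. By Observation~\ref{obs:levels} and the stability of $T$, every triple is covered.

If $v$ is surplus in $M$, then some link of $v$, say the $j$-th, is unused. The vertex $v_R$ is saturated and uses the same links as $v_L$. So it uses $|M(v)|\ge1$ level copies, and it prefers $y_{v,j}$ to each of them. Therefore $y_{v,j}$ is dominated at $v_L$. This means that $\ell\le0$ on $M(v)$ if $v\in A$, and $\ell\ge-1$ on $M(v)$ if $v\in B$. Thus $\ell$ is a 1-witness. \qed
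\end{proof}

\noindent\emph{Remark.}
If $p=q$, then $R_B=\emptyset$ in~\eqref{eq:margin}, so ${\cal M}^*$ is exactly the set of popular matchings. This recovers the theorem of~\cite{KM24a}.

\smallskip
\noindent\emph{Remark.}
For marriage instances, Faenza and Kavitha also bound the cost by that of a min-cost popular \emph{fractional} matching. Our algorithm meets this bound if it is run a second time with $A$ and $B$ exchanged. Indeed, in~\cite[Section~4.2]{FK22} the fractional optimum is written as the average of matchings $N_1$ and $N_2$ that match the same vertices, with associated $\pm1$ vectors $\beta$ and $\gamma$. The function $\ell(a,b)=(\beta_b-1)/2$ is a 1-witness of $N_1$, and $\ell'(a,b)=(\gamma_b+1)/2$ is a 0-witness of $N_2$ in $G_{N_1}$. So the construction of $T$ in the proof of Lemma~\ref{lem:embed} shows that $N_1\in{\cal M}^*$. By symmetry, $N_2$ is available in the second run.

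\section{Hardness with Capacities on Both Sides}\label{sec:hard}
We now prove Theorem~\ref{thm:hard}. Let $\tau(\cdot)$ and $\alpha(\cdot)$ denote the vertex cover number and the independence number of a simple graph. We use two standard consequences of the PCP theorem~\cite{ALMSS98,AS98,FGLSS96}, both under many-one reductions.
\begin{itemize}
\item There is a rational $\rho>1$ such that, given a graph $F$ and an integer $k\ge1$, it is NP-hard to distinguish $\tau(F)\le k$ from $\tau(F)\ge\rho k$.
\item For every fixed $\varepsilon>0$, given a graph $J$ and an integer $h\ge1$, it is NP-hard to distinguish $\alpha(J)\ge h$ from $\alpha(J)<\varepsilon h$.
\end{itemize}
Apply both reductions to the same 3SAT formula $\psi$, with $\varepsilon=1-1/\rho$. Put $w=\rho k$, and let $n_F$ and $n_J$ be the numbers of vertices of $F$ and $J$. If $\psi$ is satisfiable, then $\tau(F)\le k$ and $\alpha(J)\ge h$. Otherwise $\tau(F)\ge w$ and $\alpha(J)\,w<h(w-k)$.

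\subsection{Our Reduction}
We build an instance with no lower quotas. In this section we write $ab$ for the edge $(a,b)$. The instance has a \emph{block} for each vertex of $J$ and a \emph{switch} for each edge of $J$.

\medskip
\noindent{\bf Blocks.}
A block has one \emph{gadget} for each vertex of $F$. Two gadgets in a block are \emph{adjacent} if the corresponding vertices are adjacent in $F$. A gadget has vertices $a_0,a_1,a_2,a_3\in A$ and $b_0,b_1,b_2,b_3\in B$. The vertices $a_0$ and $b_0$ have capacity~2, and all other vertices in the instance have capacity~1. The preference lists are as follows.
\begin{align*}
a_0&:\ b_1\succ b_2\succ[b_3^*] & b_0&:\ a_3\succ a_2\succ[a_1^*]\\
a_1&:\ b_1\succ[b_3^\sim]\succ b_2\succ[b_0^*]\succ b_3 & b_1&:\ a_1\succ a_0\\
a_2&:\ [t]\succ b_3\succ b_2\succ b_0 & b_2&:\ [s]\succ a_1\succ a_2\succ a_0\\
a_3&:\ b_3\succ b_0 & b_3&:\ a_1\succ a_3\succ[a_1^\sim]\succ a_2\succ[a_0^*]
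\end{align*}
Entries without brackets belong to the same gadget. The entry $[z^*]$ lists the vertices named $z$ in all gadgets of the block, including the present one. The entry $[z^\sim]$ lists those in the adjacent gadgets. The entries $[s]$ and $[t]$ list the neighbors in switches, which are described below. The order within a bracket is arbitrary. Edges given by bracketed entries are called \emph{auxiliary}.

Three \emph{states} of a gadget will matter:
\[
\mathsf S=\{a_1b_1,\,a_2b_2,\,a_3b_3\},\qquad
\mathsf P=\{a_0b_1,\,a_1b_2,\,a_2b_3,\,a_3b_0\},\qquad
\mathsf D=\{a_0b_1,\,a_0b_2,\,a_1b_3,\,a_2b_0,\,a_3b_0\}.
\]

\noindent{\bf Switches.}
Orient the edges of $J$ arbitrarily. The switch of an edge $(x,y)$ has vertices $s,s',s''\in A$ and $t,t',t''\in B$, with the following lists.
\begin{align*}
s&:\ t'\succ[\text{all $b_2$ in block $x$}]\succ t'' & s'&:\ t\succ t' & s''&:\ t\succ t''\\
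t&:\ s''\succ[\text{all $a_2$ in block $y$}]\succ s' & t'&:\ s\succ s' & t''&:\ s\succ s''
\end{align*}
Its non-auxiliary edges form a 6-cycle, which has two perfect matchings. The switch \emph{points to $x$} if it uses $\{st'',s't',s''t\}$, and it \emph{points to $y$} if it uses $\{st',s't,s''t''\}$.

\medskip
\noindent{\bf Edge Costs.}
In every gadget, let $c(a_2b_2)=c(a_0b_2)=c(a_2b_0)=1$ and $c(a_1b_3)=w/n_F-2$. Let $c=0$ on all other edges. Thus $c(\mathsf S)=1$, $c(\mathsf P)=0$, and $c(\mathsf D)=w/n_F$. Define the threshold
\[
\theta=n_Jw-h(w-k).
\]

Call a matching \emph{regular} if it has no auxiliary edge and it matches all vertices of capacity~1. Let $L=1+n_Jw+\sum_e|c(e)|$. Obtain $\cost(e)$ from $c(e)$ by adding $L$ if $e$ is auxiliary, and subtracting $L$ for each endpoint of $e$ that has capacity~1. Let $n_1$ be the number of vertices of capacity~1. Then $\cost(M)+Ln_1$ equals $c(M)$, plus $L$ for each auxiliary edge in $M$ and for each unmatched vertex of capacity~1. Therefore
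\begin{equation}\label{eq:regular}
\cost(M)\le\theta-Ln_1\quad\Longleftrightarrow\quad M\text{ is regular and }c(M)\le\theta.
\end{equation}

\begin{lemma}\label{lem:yes}
If $\psi$ is satisfiable, then there is a regular popular matching $M$ with $c(M)\le\theta$.
\end{lemma}
\begin{proof}
Take an independent set $I$ of size $h$ in $J$, and a vertex cover of size at most $k$ in $F$. In blocks outside $I$, put every gadget in state $\mathsf D$. In blocks of $I$, put the gadgets of the vertex cover in state $\mathsf S$ and the others in state $\mathsf P$. Let every switch point to a block outside $I$. The resulting matching $M$ is regular, and $c(M)\le(n_J-h)w+hk=\theta$.

Fix a matching $N$ and a full pairing $\pi$. Consider a gadget in state $\mathsf P$. The only edge of $M$ at $a_0$ is its top choice $a_0b_1$. If this edge is not in $N$, then the votes of $a_0$ do not depend on which edge of $N(a_0)$ it is paired with. The same is true of $a_3b_0$ at $b_0$. So we may assume the following in every gadget in state $\mathsf P$:
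\begin{itemize}
\item[$(*)$] If $a_0b_1\notin N$ and $a_0b_2\in N$, then these edges are paired at $a_0$. If $a_3b_0\notin N$ and $a_2b_0\in N$, then these edges are paired at $b_0$.
\end{itemize}

We define $\lambda:M\to\{0,\pm1\}$, depending on $N$, and put $\lambda(\bot)=0$.
\begin{itemize}
\item In a switch, the edge at $s$ gets $-1$ and the edge at $t$ gets $1$. The third edge gets $1$ if it is $s't'$, and $-1$ if it is $s''t''$.
\item In state $\mathsf D$, the two edges at $a_0$ get $1$ and the other three get $-1$.
\item In state $\mathsf S$, all edges get $0$.
\item In state $\mathsf P$, let $\lambda(a_0b_1)=1$ and $\lambda(a_3b_0)=-1$. Let $\lambda(a_1b_2)$ be $-1$ if $a_1b_1\in N$, and $0$ otherwise. Let $\lambda(a_2b_3)$ be $1$ if $a_3b_3\in N$, and $0$ otherwise.
\end{itemize}
For $\ell=\lambda/2$, the bound in Lemma~\ref{lem:count} is at most~0. So it suffices to show that for each $f\in N\setminus M$, the triple $(e,f,e')$ associated with $\pi$ is covered. Say that an endpoint of $f$ \emph{rejects} $f$ if it prefers its seat in this triple to $f$. Each of the following conditions implies~\eqref{eq:cover}:
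\begin{itemize}
\item[] (R1) both endpoints reject $f$;
\item[] (R2) some endpoint rejects $f$, and $\lambda(e)\le\lambda(e')$;
\item[] (R3) $\lambda(e)=-1$ and $\lambda(e')=1$.
\end{itemize}

\noindent\emph{Case 1. The edge $f$ lies inside the switch of $(x,y)$.}
If the switch points to $x$, then $s''t''$, $s't$, and $st'$ satisfy (R1), (R2), and (R3), respectively. If it points to $y$, then $s't'$, $st''$, and $s''t$ do.

\smallskip
\noindent\emph{Case 2. The edge $f$ has an endpoint in a block outside $I$.}
If $f$ is incident to some $a_0$, then its other endpoint is some $b_3$, and (R1) holds. Otherwise $\lambda(e)=-1$. If the endpoint of $f$ in $B$ is $b_1$, $b_2$, or $t$, then (R3) holds. If it is $b_0$ or $b_3$, then this vertex is filled with its top choices, and (R2) holds.

\smallskip
\noindent\emph{Case 3. The edge $f$ has an endpoint in a block of $I$.}
In such a block, $\lambda\le0$ on the seat of every $a_1$, and $\lambda\ge0$ on the seat of every $b_3$.
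\begin{itemize}
\item Suppose $f$ is incident to some $a_0$. Its other endpoint rejects it. If $f$ is paired at $a_0$, then (R1) holds. Otherwise $e=\bot$, and (R2) holds unless $\lambda(e')=-1$. The latter would mean that $f=a_0b_2$ in a gadget in state $\mathsf P$ with $a_1b_1\in N$. Then $a_0b_1\notin N$, so $f$ would be paired at $a_0$ by~$(*)$.
\item Suppose $f$ is incident to some $b_0$. Its other endpoint rejects it. If $f$ is paired at $b_0$, then (R1) holds. Otherwise $e'=\bot$, and (R2) holds unless $\lambda(e)=1$. The latter would mean that $f=a_2b_0$ in a gadget in state $\mathsf P$ with $a_3b_3\in N$. Then $a_3b_0\notin N$, so $f$ would be paired at $b_0$ by~$(*)$.
\item Suppose $f$ joins some $a_1$ to some $b_3$. If they are in the same gadget, then $a_1$ rejects $f$. If they are in adjacent gadgets, then one of these gadgets is in state $\mathsf S$, and the endpoint in that gadget rejects $f$. So (R2) holds.
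\item Suppose $f=sb_2$ or $f=a_2t$. The switch points to its other block, so the endpoint of $f$ in the switch has its top choice. Also $\lambda(e)=-1$ if $f=sb_2$, and $\lambda(e')=1$ if $f=a_2t$. So (R2) holds.
\item In state $\mathsf S$, the remaining edges are $a_1b_2$ and $a_2b_3$. They are rejected by $a_1$ and $b_3$, respectively, so (R2) holds. In state $\mathsf P$, the remaining edges are $a_2b_2$, $a_1b_1$, and $a_3b_3$. The first satisfies (R1), and the other two satisfy (R3) whenever they are in $N$.
\end{itemize}
Hence $\phi_\pi(N,M)\le\phi_\pi(M,N)$, and $M$ is popular. \qed
\end{proof}

\noindent{\bf The Converse.}
In each election below, every vertex gains at most one edge and loses at most one edge. So the full pairing is unique.

\begin{lemma}\label{lem:no}
If $\psi$ is unsatisfiable, then every regular matching $M$ with $u(M)<5/2$ has $c(M)>\theta$.
\end{lemma}
\begin{proof}
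Regularity gives two facts about each gadget.
\begin{enumerate}
\item If the gadget is not in state $\mathsf D$, then both $a_0$ and $b_0$ are vacant. Indeed, the edges $a_0b_1,a_0b_2$ force $a_1b_3$, and then $a_2b_0,a_3b_0$. Similarly, the edges $a_2b_0,a_3b_0$ force $a_1b_3$, and then $a_0b_1,a_0b_2$.
\item If the gadget uses none of $a_1b_3,a_2b_2,a_0b_2,a_2b_0$, then it is in state $\mathsf P$. Indeed, $b_2$ has to be matched to $a_1$, and $a_2$ to $b_3$. This forces $a_0b_1$ and $a_3b_0$.
\end{enumerate}

We use superscripts to name gadgets within a block. Suppose gadget $i$ uses $a_1^ib_3^i$, while gadget $j$ (possibly $j=i$) is not in state $\mathsf D$. By fact~1, we may replace $a_1^ib_3^i$ by $a_0^jb_3^i$ and $a_1^ib_0^j$. The new matching gets the votes of $a_0^j,a_1^i,b_0^j$, while $M$ gets only the vote of $b_3^i$. This contradicts $u(M)<5/2$. So in each block, either all gadgets are in state $\mathsf D$, or none uses $a_1b_3$.

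In the first case the block contributes $w$ to $c(M)$. In the second case, by fact~2, it contributes at least the number of its gadgets that are not in state $\mathsf P$. Call a block \emph{bad} if two adjacent gadgets in it are in state $\mathsf P$. Every block contributes at least~0, and a block that is not bad contributes at least $\min\{w,\tau(F)\}=w$.

We claim that no switch points to a bad block. Consider the switch of $(x,y)$, and suppose the block it points to has adjacent gadgets $i$ and $j$ in state $\mathsf P$.
\begin{itemize}
\item If the switch points to $x$, replace $st'',\,a_1^ib_2^i,\,a_2^jb_3^j$ by $sb_2^i,\,a_1^ib_3^j,\,a_2^jb_0^j$. The five vertices $s,b_2^i,a_1^i,b_3^j,b_0^j$ vote for the new matching, and only $t''$ and $a_2^j$ vote for $M$.
\item If the switch points to $y$, replace $a_1^ib_2^i,\,a_2^jb_3^j,\,s't$ by $a_0^ib_2^i,\,a_1^ib_3^j,\,a_2^jt$. The five vertices $a_0^i,a_1^i,b_3^j,a_2^j,t$ vote for the new matching, and only $b_2^i$ and $s'$ vote for $M$.
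\end{itemize}
Both cases give $u(M)\ge5/2$, which proves the claim.

Since $M$ is regular, every switch points to one of its two blocks. So the bad blocks form an independent set in $J$, and $c(M)\ge(n_J-\alpha(J))\,w>n_Jw-h(w-k)=\theta$. \qed
\end{proof}

Suppose an algorithm returns a matching $M$ with $\cost(M)\le\opt$ and $u(M)<5/2$ on our instance. By~\eqref{eq:regular} and Lemmas~\ref{lem:yes} and~\ref{lem:no}, we have $\cost(M)\le\theta-Ln_1$ if and only if $\psi$ is satisfiable. The instance is built in polynomial time, so Theorem~\ref{thm:hard} follows.

\section{Conclusions and Open Problems}
A quasi-popular matching of cost at most $\opt$ can be found efficiently when the quotas differ by at most~1 on one side. The problem is NP-hard when they may differ by~2 on both sides.

We have not determined the best unpopularity factor that can be achieved at cost $\opt$ in general many-to-many instances. Theorem~\ref{thm:hard} gives the lower bound $5/2$, and we do not know whether any constant suffices. Another question is whether, in hospitals/residents instances, the benchmark $\opt$ can be replaced by the least cost of a popular mixed matching.

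\section*{Appendix: Proof of Proposition~\ref{prop:bundle}}
We use three classical facts about one-to-one bipartite instances, where parallel edges are allowed (see~\cite[Section~18.5g]{Sch03}). A stable matching exists~\cite{GS62}. All stable matchings match the same vertices~\cite{GS85}. The stable matching polytope has an explicit description with linearly many inequalities~\cite{Rot92}.

Consider a bundle $\{e_1,\ldots,e_k\}$ between vertices $x$ and $y$, where $x$ prefers smaller indices and $y$ prefers larger ones. Replace it by new vertices $s,t$ of capacity~1, edges $g_1,\ldots,g_k$ between $x$ and $s$, edges $z_0,\ldots,z_k$ between $s$ and $t$, and edges $h_1,\ldots,h_k$ between $t$ and $y$. The edge $g_i$ takes the place of $e_i$ in the list of $x$, and $h_i$ takes its place in the list of $y$. The new vertices have the lists
\[
s:\ z_k\succ g_k\succ z_{k-1}\succ\cdots\succ z_1\succ g_1\succ z_0,\qquad
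t:\ z_0\succ h_1\succ z_1\succ\cdots\succ z_{k-1}\succ h_k\succ z_k.
\]
Doing this for all bundles gives an ordinary bipartite instance with capacities. We show that its stable matchings and the stable assignments can be converted into each other. The conversions preserve the degrees of the original vertices, and a bundle is used exactly when one of its $g$-edges is used.

\smallskip
\noindent\emph{From a Stable Matching to a Stable Assignment.}
Both $s$ and $t$ are matched, since otherwise $z_0$ or $z_k$ blocks. If some $z_i$ is used, leave the bundle unused. In this case $g_r$ is dominated at $x$ for all $r>i$, and $h_r$ is dominated at $y$ for all $r\le i$. Otherwise some $g_i$ and some $h_j$ are used, and $j\le i$ because $z_i$ does not block. In this case use $e_i$, which $y$ likes at least as much as $e_j$. No edge held by an original vertex moves down its list, so dominated edges stay dominated. The resulting assignment is stable.

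\smallskip
\noindent\emph{From a Stable Assignment to a Stable Matching.}
The edges of the bundle that are undominated at $x$ are $e_1,\ldots,e_i$ for some $i\ge0$. Those undominated at $y$ are $e_j,\ldots,e_k$ for some $j\le k+1$. If the bundle is unused, then $i<j$, and we take $z_i$. If it is used, then $j\le i$, and we take $g_i$ and $h_j$. Every vertex prefers each undominated edge to each dominated one. So $g_r$ is still dominated at $x$ for $r>i$, and $h_r$ is still dominated at $y$ for $r<j$. Every other unused edge of the construction is dominated at $s$ or at $t$. Thus the matching is stable.

\smallskip
In the new instance, the original vertices are pairwise non-adjacent and all other vertices have capacity~1. So the standard cloning of hospitals~\cite{GI89}, applied to the original vertices, gives a one-to-one instance of polynomial size with the same stable matchings. Proposition~\ref{prop:bundle} now follows from the three facts above and linear programming. \qed

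\end{document}
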